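\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\sn}{\mathsf{p}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fourier multipliers and Gaussian comparison]{Fourier multipliers, orthonormal inequalities and Gaussian comparison under type and cotype conditions}
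\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B15, 46B09; Secondary: 46B07, 46E40, 47B10, 60G15}
\keywords{Operator-valued Fourier multipliers, type and cotype, $\gamma$-radonifying operators, orthonormal inequalities, subgaussian comparison}

\begin{document}

\begin{abstract}
We determine, up to the endpoint, which operators from a Hilbert space $H$ to $L^{q}$ extend to operators $\gamma(H,Y)\to L^{q}(Y)$ for all Banach spaces $Y$ of a given cotype below $q$. The criterion is a scalar inequality for orthonormal systems, weakened by a logarithmic entropy factor. It characterizes the size conditions under which all $\gamma$-bounded symbols are $(L^{2},L^{q})$-Fourier multipliers under type and cotype conditions. It also gives a general $(L^{p},L^{q})$-multiplier theorem without smoothness, and the critical cotype for the Strichartz inequality.

The main tool is a strengthening of Talagrand's comparison theorem. In a space of cotype $q_{0}$, a subgaussian vector with covariance at most $\rho^{2}$ is smaller than the standard Gaussian vector by a factor $\rho^{\theta}$, for every $\theta<2/q_{0}$. This exponent is sharp.
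\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Fourier multiplier operators $T_{m}f=\F^{-1}(m\widehat{f}\,)$ from $L^{p}(\Rd;X)$ to $L^{q}(\Rd;Y)$, where $p\leq 2\leq q$ and $m$ takes values in $\La(X,Y)$. For such exponents boundedness can follow from the size of the symbol alone, as H\"ormander \cite{Hor} showed in the scalar case.

Rozendaal and Veraar \cite{RV1,RV2} obtained theorems of this kind when $X$ has type and $Y$ has cotype, for $\gamma$-bounded symbols with compact support or with radial decay. Their proofs use vector-valued forms of two particular scalar inequalities, those of Bernstein and Sobolev, in which the $L^{2}$-norm is replaced by the norm of $\gamma(\Rd;Y)$ (see \cite{KNVW}). In \cite{RV1} they name Strichartz estimates as a possible further application.

Our aim is to find all scalar inequalities that have such a vector-valued form. Let $H$ be a Hilbert space, $(S,\mu)$ a measure space, $q\in[2,\infty)$ and $u\in\La(H,L^{q}(S))$. We say that $u$ has a \emph{$Y$-valued extension} if $u\otimes I_{Y}$ is bounded from $\gamma(H,Y)$ to $L^{q}(S;Y)$, that is, if
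\begin{equation}\label{eq:ext}
\Big\|\sum_{i=1}^{N}(ue_{i})y_{i}\Big\|_{L^{q}(S;Y)}\leq C\Big(\E\Big\|\sum_{i=1}^{N}\gamma_{i}y_{i}\Big\|_{Y}^{2}\Big)^{1/2}
\end{equation}
for all finite orthonormal systems $(e_{i})$ in $H$ and all $y_{i}\in Y$.

If $Y$ is a $q$-concave Banach lattice then every $u$ has such an extension. For general spaces of cotype $q_{0}<q$ this is false, and positive results were known for special classes of operators. Besides the embeddings in \cite{KNVW}, these include systems of independent symmetric random variables bounded in $L^{q}$ \cite{MP} and subgaussian systems \cite{Tal}. A $\gamma$-valued restriction inequality in Schatten classes is studied in \cite{SS}.

The answer involves the inequalities for orthonormal systems that arose in mathematical physics \cite{Lieb,FLLS,FS}. In restricted form they read
\begin{equation}\label{eq:classical}
\Big\|\Big(\sum_{i=1}^{N}|ue_{i}|^{2}\Big)^{1/2}\Big\|_{L^{q}(S)}\leq KN^{1/s}.
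\end{equation}
This is trivial for $s=2$ and expresses a gain from orthogonality for $s>2$. We need a weaker condition. For $s\in[2,\infty)$, we say that $u$ \emph{satisfies $(O_{s})$ with constant $K$} if
\begin{equation}\label{eq:O}
\Big(\sum_{j=1}^{n}\Big(\sum_{i=1}^{N}\Big|\int_{S}g_{j}\,ue_{i}\,\ud\mu\Big|^{2}\Big)^{q/2}\Big)^{1/q}\leq KN^{\frac1s}(1+\log n)^{\frac12-\frac1s}
\end{equation}
for all $N,n\in\N$, all orthonormal $e_{1},\dots,e_{N}\in H$, and all disjointly supported $g_{1},\dots,g_{n}$ in the unit ball of $L^{q'}(S)$. Thus \eqref{eq:classical} is required only after averaging over $n$ cells, and a power of $\log n$ may be lost. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2<\kappa\leq q<\infty$ and $u\in\La(H,L^{q}(S))$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $u$ has a $Y$-valued extension for every Banach space $Y$ which has cotype $q_{0}$ for some $q_{0}<\kappa$.
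\item $u$ has a $Y$-valued extension for every complex interpolation space $Y=[Y_{0},Y_{1}]_{\theta}$ with $Y_{1}$ a Hilbert space and $\theta\in(2/\kappa,1)$.
\item $u$ satisfies $(O_{s})$ for every $s\in[2,\kappa)$.
\end{enumerate}
\end{theorem}

The two nontrivial implications are Theorems \ref{thm:suff} and \ref{thm:nec}. No translation invariance or other structure of $u$ is assumed.

To state the consequence for multipliers, call a measurable $w:\Rd\to[0,\infty)$ a \emph{weight} if $(1+|\cdot|)^{-\alpha}w\in L^{2}(\Rd)$ for some $\alpha$. Write $w\in\Or^{q}_{s}$ if the scalar operator $T_{w}:L^{2}(\Rd)\to L^{q}(\Rd)$ is bounded and satisfies $(O_{s})$. For an $X$-strongly measurable $m:\Rd\to\La(X,Y)$, let $\gamma(m)$ be the $\gamma$-bound of its range.

\begin{theorem}\label{thm:mult}
\begin{enumerate}[$(1)$]
\item Let $1<p<p_{0}\leq 2\leq q_{0}<q<\infty$, let $X$ have type $p_{0}$ and let $Y$ have cotype $q_{0}$. Suppose that $w_{1}\in\Or^{p'}_{s_{1}}$ for some $s_{1}>p_{0}'$, and that $w_{2}\in\Or^{q}_{s_{2}}$ for some $s_{2}>q_{0}$. Then there is a $C\geq0$ such that, for all $m$,
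\[
\|T_{w_{1}w_{2}m}\|_{\La(L^{p}(\Rd;X),L^{q}(\Rd;Y))}\leq C\gamma(m).
\]
If $p_{0}=2$ one may also take $p=2$ and $w_{1}=1$. If $q_{0}=2$ one may also take $q=2$ and $w_{2}=1$.
\item Let $2<\kappa\leq q<\infty$ and let $w$ be a weight. Then $w\in\Or^{q}_{s}$ for all $s\in[2,\kappa)$ if and only if, for every $X$ of type $2$ and every $Y$ of some cotype $q_{0}<\kappa$, there is a $C\geq0$ such that, for all $m$,
\[
\|T_{wm}\|_{\La(L^{2}(\Rd;X),L^{q}(\Rd;Y))}\leq C\gamma(m).
\]
\end{enumerate}
\end{theorem}

For power weights one recovers \cite[Theorem 1.1]{RV1}, but the weights need not decay at all. For instance, we obtain a multiplier theorem for symbols concentrated along a paraboloid. We also show that the Strichartz inequality in $L^{2(d+2)/d}(\R^{1+d};Y)$ has critical cotype $2(d+2)/(d+1)$. This threshold cannot be seen on $L^{r}$-spaces, where the inequality holds up to $r=2(d+2)/d$.

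Both theorems rest on a comparison inequality for random vectors.

\begin{theorem}\label{thm:subg}
Let $Y$ have cotype $q_{0}\in[2,\infty)$ and let $0<\theta<2/q_{0}$. Let $\zeta$ be a random vector in $\R^{N}$ such that
\[
\E\, e^{\lb\zeta,v\rb}\leq e^{|v|^{2}/2}\quad\text{and}\quad\E\lb\zeta,v\rb^{2}\leq\rho^{2}|v|^{2}\qquad(v\in\R^{N}).
\]
Then, with $G$ a standard Gaussian vector in $\R^{N}$,
\[
\E\Big\|\sum_{i=1}^{N}\zeta_{i}y_{i}\Big\|\leq C\rho^{\theta}\,\E\Big\|\sum_{i=1}^{N}G_{i}y_{i}\Big\|\qquad(y_{1},\dots,y_{N}\in Y),
\]
where $C$ depends only on $q_{0}$, $\theta$ and the cotype constant of $Y$.
\end{theorem}

Without the factor $\rho^{\theta}$ this is Talagrand's comparison theorem \cite{Tal}. For independent coordinates a gain of this kind goes back to Maurey and Pisier \cite{MP}, whereas here the coordinates may depend on each other in any way. The critical exponent is optimal in every infinite-dimensional space (Remark \ref{rem:sharp}).

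The proof extracts about $\rho^{-2}$ independent copies of a variant of $\zeta$ from a single Gaussian vector. It uses a coupling due to Hua, Song and Tudose \cite{HST}, and the polynomial approximation device from Pisier's logarithmic bound for the Rademacher projection \cite{Pis81}. A relation between type, cotype and Schatten classes, which are dual to orthonormal inequalities, appears in a different setting in \cite{KRT}.

Two points are left open. We do not decide what happens at cotype exactly $\kappa$, so the endpoint results of \cite{RV2} are not contained in ours. Also, for $p<2<q$ the condition in Theorem \ref{thm:mult}(1) is only shown to be sufficient. The characterization in part (2) concerns one weight at a time.

Section \ref{sec:prelim} collects background. Theorem \ref{thm:subg} is proved in Section \ref{sec:comp} and Theorem \ref{thm:main} in Section \ref{sec:ext}. Section \ref{sec:mult} contains the proof of Theorem \ref{thm:mult} and the applications.

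\subsection{Notation and terminology}

The spaces $H$, $X$, $Y$ and $L^{q}(S)$ are complex, and $p'$ is the conjugate exponent of $p$. The Fourier transform is $\widehat{f}(\xi)=\int e^{-2\pi i\xi\cdot t}f(t)\,\ud t$. We write $|\cdot|$ and $\lb\cdot,\cdot\rb$ for the Euclidean norm and inner product, and inequalities between symmetric matrices are meant in the sense of quadratic forms.

The symbols $\gamma_{i}$ denote independent standard complex Gaussian variables, and $\eps_{i}$ independent uniform signs. The letter $G$ denotes a standard Gaussian vector in the real Euclidean space under consideration. Constants $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Type, cotype and $\gamma$-radonifying operators}

A seminormed space has \emph{cotype} $q_{0}\in[2,\infty)$ with constant $c$ if
\[
\Big(\sum_{i}\|y_{i}\|^{q_{0}}\Big)^{1/q_{0}}\leq c\,\E\Big\|\sum_{i}\eps_{i}y_{i}\Big\|
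\]
for all finite sequences $(y_{i})$. It has \emph{type} $p_{0}\in(1,2]$ if $\E\|\sum_{i}\eps_{i}x_{i}\|\leq C(\sum_{i}\|x_{i}\|^{p_{0}})^{1/p_{0}}$. Gaussian variables give the same classes of Banach spaces.

The space $\gamma(H,Y)$ is the completion of $H\otimes Y$ in the norm $\|\sum e_{i}\otimes y_{i}\|_{\gamma}=(\E\|\sum\gamma_{i}y_{i}\|^{2})^{1/2}$, with $(e_{i})$ orthonormal. We set $\gamma(\Rd;Y):=\gamma(L^{2}(\Rd),Y)$. The $\gamma$-bound of a subset of $\La(X,Y)$ is the least $C$ such that $\E\|\sum\gamma_{i}T_{i}x_{i}\|^{2}\leq C^{2}\,\E\|\sum\gamma_{i}x_{i}\|^{2}$ for all $T_{i}$ in the set and all $x_{i}\in X$.

We use the following standard facts. For (A)--(C) see \cite[Chapters 7 and 9]{HNVW}.
\begin{enumerate}[(A)]
\item If $X$ has type $p_{0}>1$ then $X^{*}$ has cotype $p_{0}'$. By Pisier's $K$-convexity theorem \cite{Pis82}, every $k\in L^{2}(\Rd)\otimes X$ then satisfies
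\[
\|k\|_{\gamma}\leq C\sup\Big\{\Big|\int\lb k,k^{*}\rb\Big|:k^{*}\in L^{2}(\Rd)\otimes X^{*},\ \|k^{*}\|_{\gamma}\leq1\Big\}.
\]
\item If $Y$ has finite cotype, $\gamma(m)<\infty$ and $k\in L^{2}(\Rd)\otimes X$, then $mk\in\gamma(\Rd;Y)$ and $\|mk\|_{\gamma}\leq\gamma(m)\|k\|_{\gamma}$. This is the $\gamma$-multiplier theorem of Kalton and Weis, combined with the fact that $Y$ does not contain $c_{0}$.
\item The Fourier transform is an isometry on $\gamma(\Rd;X)$. One has $L^{2}(\Rd;X)\hookrightarrow\gamma(\Rd;X)$ if $X$ has type $2$, and $\gamma(\Rd;Y)\hookrightarrow L^{2}(\Rd;Y)$ if $Y$ has cotype $2$.
\item Let $E$ have cotype $s$, let $r\in(s,\infty)$ and let $R\in\La(\ell^{\infty}_{n},E)$. Then there is a probability vector $(\pi_{a})_{a=1}^{n}$ with $\|Rb\|\leq C\|R\|(\sum_{a}\pi_{a}|b_{a}|^{r})^{1/r}$, where $C$ depends only on $E$ and $r$. This follows from the theorems of Maurey and Pietsch \cite[Theorems 11.14 and 2.12]{DJT}.
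\end{enumerate}

\subsection{Gaussian vectors}

For a square integrable random vector $\zeta$ in $\R^{N}$, let $\gd(\zeta)$ be the least constant such that
\[
\E\,\sn(\zeta)\leq\gd(\zeta)\,\E\,\sn(G)\quad\text{for every seminorm $\sn$ on $\R^{N}$},
\]
and let
\[
\sigma(\zeta):=\sup_{|v|=1}\big(\E\lb\zeta,v\rb^{2}\big)^{1/2}.
\]
Both quantities are norms, and neither increases under conditional expectations. Applying a fixed matrix $A$ to $\zeta$ multiplies each of them by at most $\|A\|$. For $\gd$ this holds because $AG$ plus a suitable independent centred Gaussian vector is distributed as $\|A\|G$. Since $\sn(x)\leq2|x|\,\E\,\sn(G)$, we have
\begin{equation}\label{eq:apriori}
\gd(\zeta)\leq2\sqrt{N}\,\sigma(\zeta).
\end{equation}

We need three further results.
\begin{enumerate}[(A)]\setcounter{enumi}{4}
\item (Majorizing measure theorem, \cite[Theorem 2.10.1]{Tal}.) Every finite $T\subseteq\R^{N}$ has an increasing sequence of partitions $(\mathcal{A}_{k})_{k\geq0}$, with $|\mathcal{A}_{k}|\leq2^{2^{k}}$, such that
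\[
\sum_{k\geq0}2^{k/2}\operatorname{diam}A_{k}(t)\leq C\,\E\max_{t'\in T}\lb G,t'\rb\qquad(t\in T).
\]
Here $A_{k}(t)$ is the cell of $\mathcal{A}_{k}$ that contains $t$, and $C$ is universal.
\item (Comparison theorem, \cite[Theorem 2.10.11]{Tal}.) If $\E\, e^{\lb\zeta,v\rb}\leq e^{|v|^{2}/2}$ for all $v$, then $\gd(\zeta)$ is at most a universal constant.
\item (Contraction theorem, \cite[Theorem 11]{Caf}.) A probability measure with a log-concave density with respect to the law of $G$ is the law of $\Theta(G)$, for a $1$-Lipschitz map $\Theta$ which is the gradient of a convex function. In particular, $\nabla\Theta$ is symmetric and $0\leq\nabla\Theta\leq I$ almost everywhere.
\end{enumerate}

\subsection{The orthonormal condition}

Let $g_{1},\dots,g_{n}$ be as in \eqref{eq:O} and let $E$ be a Banach space. H\"older's inequality on the support of each $g_{j}$ gives
\begin{equation}\label{eq:cells}
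\Big(\sum_{j=1}^{n}\Big\|\int_{S}g_{j}F\,\ud\mu\Big\|_{E}^{q}\Big)^{1/q}\leq\|F\|_{L^{q}(S;E)}.
\end{equation}
By approximation with simple functions, the right-hand side is the supremum of the left-hand side over all such families.

\begin{lemma}\label{lem:O}
Inequality \eqref{eq:classical} implies $(O_{s})$. If $u$ satisfies $(O_{s})$ with constant $K$, then \eqref{eq:O} remains true with $\min(N,1+\log n)$ in place of $1+\log n$, and $u$ satisfies $(O_{t})$ for all $t\in[2,s]$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:cells} with $E=\C^{N}$. The case $N=n=1$ of \eqref{eq:O} gives $\|u\|\leq K$. By \eqref{eq:cells} and the triangle inequality in $L^{q/2}(S)$, the left-hand side of \eqref{eq:O} is therefore at most $K\sqrt{N}$. This proves the second claim. The resulting bound is nonincreasing in $s$, which proves the third.
\end{proof}

\begin{remark}
The logarithm cannot be omitted from Theorem \ref{thm:main}. For the Rademacher system $ue_{i}=\eps_{i}$, inequality \eqref{eq:ext} holds in every Banach space, while \eqref{eq:classical} fails for all $s>2$.

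Nor is $(O_{s})$ automatic. The products $(\eps_{i}\eps_{j}')_{i,j\leq k}$ of two independent sequences span a Hilbertian subspace of every $L^{q}$, uniformly in $k$. Taking $N=k^{2}$ and the $n=4^{k}$ atoms as cells, one sees that $(O_{s})$ fails for every $s>2$.
\end{remark}

\section{Gaussian comparison under cotype conditions}\label{sec:comp}

In this section we prove the following inequality. Together with (F), applied to the seminorm $x\mapsto\|\sum x_{i}y_{i}\|$, it gives Theorem \ref{thm:subg}.

\begin{theorem}\label{thm:comp}
Let $\|\cdot\|$ be a seminorm on $\R^{N}$ of cotype $q_{0}\in[2,\infty)$ with constant $c$, and let $0<\theta<2/q_{0}$. There is a $C=C(q_{0},\theta,c)$ such that
\[
\E\|\zeta\|\leq C\,\gd(\zeta)^{1-\theta}\sigma(\zeta)^{\theta}\,\E\|G\|
\]
for every square integrable random vector $\zeta$ in $\R^{N}$.
\end{theorem}

\subsection{Three lemmas}

The first lemma is a variant of the log-concave martingale coupling of Hua, Song and Tudose \cite{HST}. We adapt their variational argument to domination in seminorms.

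\begin{lemma}\label{lem:coupling}
Let $\zeta$ take finitely many values in $\R^{N}$, with $\gd(\zeta)\leq1$ and $\sigma(\zeta)\leq\rho$. Then there are a random variable $Z$ with finitely many values $z$, and $1$-Lipschitz gradients of convex functions $\Theta_{z}:\R^{N}\to\R^{N}$, with the following properties. If $B$ is a standard Gaussian vector independent of $Z$, then:
\begin{enumerate}[$(1)$]
\item $\Theta_{Z}(B)$ is a standard Gaussian vector;
\item $\tilde\zeta:=\E(\Theta_{Z}(B)\mid Z)$ satisfies $\sigma(\tilde\zeta)\leq\rho$, and $\E\,\sn(\tilde\zeta)=\frac14\E\,\sn(\zeta)$ for every seminorm $\sn$;
\item $D:=I-\nabla\Theta_{Z}(B)$ satisfies $0\leq D\leq I$ almost surely, and $\E D\leq\rho^{2}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ take the values $x_{1},\dots,x_{J}$ with probabilities $p_{1},\dots,p_{J}>0$. For $U\in[0,\infty)^{J}$ and $V\in(\R^{N})^{J}$ put
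\begin{align*}
f(y)&:=\sum_{j}e^{U_{j}}\cosh\lb V_{j},y\rb,\\
\Lambda(U,V)&:=\E\log f(G)-\frac12\sum_{j}p_{j}U_{j}-\frac14\sum_{j}p_{j}\lb x_{j},V_{j}\rb.
\end{align*}
Since $\gd(\zeta)\leq1$, we have $\sum_{j}p_{j}\lb x_{j},V_{j}\rb\leq\E\max_{j}|\lb V_{j},G\rb|$. Moreover,
\[
\log(2f(y))\geq\max_{j}\big(U_{j}+|\lb V_{j},y\rb|\big)\geq\tfrac23\max_{j}U_{j}+\tfrac13\max_{j}|\lb V_{j},y\rb|.
\]
Hence $\Lambda(U,V)\geq\frac16\max_{j}U_{j}+\frac1{12}\E\max_{j}|\lb V_{j},G\rb|-\log2$, and $\Lambda$ attains its minimum.

Fix a minimizer and define
\[
\pi_{j,\pm}(y):=\frac{e^{U_{j}\pm\lb V_{j},y\rb}}{2f(y)}.
\]
These functions are log-concave, their sum is $1$, and $\pi_{j,-}(y)=\pi_{j,+}(-y)$. The conditions $\partial_{U_{j}}\Lambda\geq0$ and $\nabla_{V_{j}}\Lambda=0$ read
\[
\tilde p_{j}:=\E(\pi_{j,+}+\pi_{j,-})(G)\geq\tfrac12p_{j},\qquad \E\big(G\,(\pi_{j,+}-\pi_{j,-})(G)\big)=\tfrac14p_{j}x_{j}.
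\]
Given $G$, let $Z$ equal $(j,\pm)$ with probability $\pi_{j,\pm}(G)$. By symmetry,
\[
\PP(Z=(j,\pm))=\frac{\tilde p_{j}}{2},\qquad\E(G\mid Z=(j,\pm))=\pm\frac{p_{j}x_{j}}{4\tilde p_{j}}.
\]
By (G), the conditional law of $G$ given $Z=z$ is the law of $\Theta_{z}(B)$, for a map $\Theta_{z}$ of the required kind. Then (1) holds, and
\[
\E\,\sn(\tilde\zeta)=\frac14\sum_{j}p_{j}\sn(x_{j}),\qquad\E\lb\tilde\zeta,v\rb^{2}=\sum_{j}\frac{p_{j}^{2}\lb x_{j},v\rb^{2}}{16\tilde p_{j}}\leq\E\lb\zeta,v\rb^{2}.
\]
This proves (2). For a unit vector $v$, the Gaussian Poincar\'e inequality in the variable $B$ gives
\[
1=\E\lb\Theta_{Z}(B),v\rb^{2}\leq\E\lb\tilde\zeta,v\rb^{2}+\E|(I-D)v|^{2}\leq\rho^{2}+\E\lb(I-D)v,v\rb,
\]
which proves (3).
\end{proof}

The second lemma is the device from \cite{Pis81}. Consider a family $P_{t}=\sum_{j\geq0}t^{j}\Pi_{j}$, $|t|\leq1$, of positive operators on the $L^{2}$-space of a probability space. We assume that they preserve constants and expectations, and that the $\Pi_{j}$ are mutually orthogonal projections with sum $I$. We call such a family a \emph{noise family}. The two examples we need are the Mehler operators $P_{t}\Psi(y)=\E\Psi(ty+\sqrt{1-t^{2}}\,G)$, and the operators which multiply each Walsh function of degree $j$ by $t^{j}$.

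\begin{lemma}\label{lem:noise}
Let $\ell\in\N$ and $\delta:=\ell2^{-\ell}$. There are a number $L\in[1,2\ell]$, a uniform sign $\eps$, and an independent random variable $\tau$ with $|\tau|\leq\frac12$, such that $\eta:=\eps\tau$ has the following property. For every noise family and every $\R^{N}$-valued $F$ with $\gd(F)\leq1$ and $\sigma(F)\leq1$, the function $\mathcal{R}F:=L\,\E_{\eps,\tau}(\eps P_{\eta}F)$ satisfies
\[
\gd(\mathcal{R}F)\leq L\quad\text{and}\quad\sigma(\mathcal{R}F-\Pi_{1}F)\leq\delta.
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality, $|\phi'(0)|\leq2\ell\max_{|t|\leq1/2}|\phi(t)|$ for real polynomials $\phi$ of degree at most $\ell$. So there is a real measure $\nu$ on $[-\frac12,\frac12]$, of total variation $L\leq2\ell$, such that $\int\phi\,\ud\nu=\phi'(0)$ for these $\phi$. Testing on $\phi(t)=t$ shows that $L\geq1$. Let $t$ have law $|\nu|/L$ and put $\tau:=t\,\frac{\ud\nu}{\ud|\nu|}(t)$.

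The numbers $a_{j}:=L\,\E(\eps\eta^{j})$ vanish for even $j$ and equal $\int t^{j}\,\ud\nu$ for odd $j$. Thus $a_{1}=1$, $a_{j}=0$ for all other $j\leq\ell$, and $|a_{j}|\leq\delta$ for $j>\ell$. It follows that $\mathcal{R}F-\Pi_{1}F=\sum_{j>\ell}a_{j}\Pi_{j}F$, and the bound on $\sigma$ follows by orthogonality. The bound on $\gd$ holds because $\sn(P_{t}F)\leq P_{t}(\sn(F))$ for every seminorm $\sn$.
\end{proof}

The third lemma is a relative of the quantum union bound \cite{Gao}.

\begin{lemma}\label{lem:product}
If $0\leq E_{j}\leq I$ for $j=1,\dots,k$, then
\[
|(I-E_{1})\cdots(I-E_{k})v-v|^{2}\leq\sum_{j=1}^{k}\lb E_{j}v,v\rb\qquad(v\in\R^{N}).
\]
\end{lemma}

\begin{proof}
For $0\leq E\leq I$ and $x\in\R^{N}$ we have $|Ex|^{2}\leq\lb Ex,x\rb$, so
\[
|(I-E)x-v|^{2}\leq|x-v|^{2}-\lb Ex,x\rb+2\lb Ex,v\rb\leq|x-v|^{2}+\lb Ev,v\rb.
\]
Apply this $k$ times.
\end{proof}

\subsection{The comparison theorem}

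\begin{proof}[Proof of Theorem \ref{thm:comp}]
We may assume that $\E\|G\|=1$. Let $M$ be the least constant such that
\begin{equation}\label{eq:M}
\E\|\zeta\|\leq M\gd(\zeta)^{1-\theta}\sigma(\zeta)^{\theta}
\end{equation}
for all square integrable $\zeta$, on all probability spaces. By \eqref{eq:apriori}, $M$ is finite. We shall prove that
\begin{equation}\label{eq:goal}
\E\|\zeta\|\leq(C+\tfrac12M)\rho^{\theta}\quad\text{whenever}\quad\gd(\zeta)\leq1,\ \sigma(\zeta)\leq\rho,
\end{equation}
with $C=C(q_{0},\theta,c)$. By homogeneity this gives $M\leq C+\frac12M$, and the theorem follows.

Approximating by conditional expectations, we may assume that $\zeta$ takes finitely many values. Since $\E\|\zeta\|\leq1$, we may also assume that $\rho\leq\rho_{0}$, for a $\rho_{0}=\rho_{0}(\theta,c)\leq\frac18$ to be chosen below. Set
\[
n:=\lfloor(8\rho)^{-2}\rfloor,\qquad\ell:=\big\lceil\tfrac4\theta\log_{2}\tfrac1\rho\big\rceil.
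\]
Take $Z,\Theta_{z},\tilde\zeta$ from Lemma \ref{lem:coupling} and $L,\delta,\eps,\tau$ from Lemma \ref{lem:noise}.

\emph{Step 1: a chain of Gaussian vectors.}
Let $G_{n}$ and $Z_{i},\eps_{i},\tau_{i},B_{i}'$ $(1\leq i\leq n)$ be independent. Here $G_{n}$ and the $B_{i}'$ are standard Gaussian vectors, and $Z_{i},\eps_{i},\tau_{i}$ are copies of $Z,\eps,\tau$. Put $\eta_{i}:=\eps_{i}\tau_{i}$. For $i=n,n-1,\dots,1$ define
\begin{equation}\label{eq:chain}
B_{i}:=\eta_{i}G_{i}+\sqrt{1-\eta_{i}^{2}}\,B_{i}',\qquad G_{i-1}:=G_{i}+\eta_{i}\big(\Theta_{Z_{i}}(B_{i})-B_{i}\big).
\end{equation}

We claim that every $G_{i}$ is a standard Gaussian vector. Suppose this holds for $G_{i}$, and let $B_{i}'':=\sqrt{1-\eta_{i}^{2}}\,G_{i}-\eta_{i}B_{i}'$. The vector $G_{i}$ is independent of $(Z_{i},\eps_{i},\tau_{i},B_{i}')$. By rotation invariance, $B_{i}$ and $B_{i}''$ are standard Gaussian, and $Z_{i},\eps_{i},\tau_{i},B_{i},B_{i}''$ are independent. Since $G_{i}=\eta_{i}B_{i}+\sqrt{1-\eta_{i}^{2}}\,B_{i}''$, we have
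\begin{equation}\label{eq:mehler}
G_{i-1}=\eta_{i}\Theta_{Z_{i}}(B_{i})+\sqrt{1-\eta_{i}^{2}}\,B_{i}''.
\end{equation}
By Lemma \ref{lem:coupling}(1), $G_{i-1}$ is standard Gaussian, which proves the claim.

\emph{Step 2: use of cotype.}
Let
\[
F:=\E(G_{0}\mid\eps_{1},\dots,\eps_{n},Z_{1},\dots,Z_{n}),\qquad W_{i}:=\E(\eps_{i}G_{0}\mid Z_{1},\dots,Z_{n}).
\]
Then $\gd(F)$, $\sigma(F)$ and $\gd(W_{i})$ are at most $1$. Apply Lemma \ref{lem:noise} to the Walsh noise family in the variables $\eps_{1},\dots,\eps_{n}$. For this family $\Pi_{1}F=\sum_{i}\eps_{i}W_{i}$, so $\gd(\mathcal{R}F-\Pi_{1}F)\leq L+n$. By \eqref{eq:M},
\[
\E\Big\|\sum_{i=1}^{n}\eps_{i}W_{i}\Big\|\leq\E\|\mathcal{R}F\|+\E\|\mathcal{R}F-\Pi_{1}F\|\leq L+M(L+n)\delta^{\theta}.
\]
The signs are independent of the $W_{i}$. By the cotype inequality, the left-hand side is at least $c^{-1}n^{\frac1{q_{0}}-1}\sum_{i}\E\|W_{i}\|$. Hence there is an index $i$, fixed from now on, such that
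\begin{equation}\label{eq:Wi}
\E\|W_{i}\|\leq c\,n^{-1/q_{0}}\big(L+M(L+n)\delta^{\theta}\big).
\end{equation}

\emph{Step 3: recovering $\tilde\zeta$ from $W_{i}$.}
By \eqref{eq:chain}, $G_{0}=\Phi(G_{i-1})$ for a random Lipschitz map $\Phi$ that depends only on the variables $(Z_{j},\eps_{j},\tau_{j},B_{j}')_{j<i}$. These are independent of $(G_{i-1},Z_{i},\eps_{i})$. Let $\Psi(y):=\E\Phi(y)$. Then $\Psi(G_{i-1})=\E(G_{0}\mid G_{i-1})$, so $\gd(\Psi(G))\leq1$ and $\sigma(\Psi(G))\leq1$.

Now let $\mathcal{R}$ and $\Pi_{1}$ refer to the Mehler family. By \eqref{eq:mehler} and the independence noted in Step 1,
\begin{equation}\label{eq:recover}
\begin{aligned}
L\,\E(W_{i}\mid Z_{i})&=L\,\E\big(\eps_{i}\Psi(G_{i-1})\mid Z_{i}\big)\\
&=\E\big((\mathcal{R}\Psi)(\Theta_{Z_{i}}(B_{i}))\mid Z_{i}\big).
\end{aligned}
\end{equation}
Gaussian integration by parts gives $\Pi_{1}\Psi(y)=Ay$, where $A=\E\nabla\Phi(G_{i-1})$. Almost surely, each $\Theta_{Z_{j}}$ is differentiable at $B_{j}$. So the chain rule applies in \eqref{eq:chain} and yields
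\[
A=\E\big[(I-\eta_{1}^{2}D_{1})\cdots(I-\eta_{i-1}^{2}D_{i-1})\big],\qquad D_{j}:=I-\nabla\Theta_{Z_{j}}(B_{j}).
\]
In particular $\|A\|\leq1$. By Lemma \ref{lem:product} and Lemma \ref{lem:coupling}(3),
\[
|v-Av|^{2}\leq\sum_{j<i}\E\,\eta_{j}^{2}\lb D_{j}v,v\rb\leq\tfrac14n\rho^{2}|v|^{2}\leq\tfrac1{256}|v|^{2},
\]
so that $\|I-A\|\leq\frac1{16}$.

The right-hand side of \eqref{eq:recover} equals $A\tilde\zeta_{i}+\Delta$, where $\tilde\zeta_{i}:=\E(\Theta_{Z_{i}}(B_{i})\mid Z_{i})$ is a copy of $\tilde\zeta$. The remainder $\Delta$ is a conditional expectation of $\mathcal{R}\Psi-\Pi_{1}\Psi$, evaluated at a standard Gaussian vector. By Lemma \ref{lem:noise}, $\gd(\Delta)\leq L+1$ and $\sigma(\Delta)\leq\delta$. Combining \eqref{eq:M} and \eqref{eq:Wi}, we get
\[
\E\|A\tilde\zeta\|\leq L\,\E\|W_{i}\|+M(L+1)\delta^{\theta}\leq cL^{2}n^{-1/q_{0}}+M(cL+1)(L+n)\delta^{\theta}.
\]

\emph{Step 4: absorption.}
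By \eqref{eq:M} we also have $\E\|(I-A)\tilde\zeta\|\leq\frac1{16}M\rho^{\theta}$. Since $\E\|\zeta\|=4\E\|\tilde\zeta\|$, $L\leq2\ell$ and $\delta^{\theta}\leq\ell\rho^{4}$, it follows that
\[
\E\|\zeta\|\leq16c\,\ell^{2}n^{-1/q_{0}}+4M(2c\ell+1)(2\ell+\rho^{-2})\ell\rho^{4}+\tfrac14M\rho^{\theta}.
\]
The first term is at most $C\rho^{2/q_{0}}\log^{2}(1/\rho)\leq C\rho^{\theta}$. The second is at most $\frac14M\rho^{\theta}$ if $\rho_{0}$ is small enough in terms of $\theta$ and $c$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Y$ be infinite-dimensional, and let $q_{Y}\in[2,\infty]$ be the infimum of its cotypes. By the Maurey--Pisier theorem \cite{MP}, $Y$ contains the spaces $\ell^{q_{Y}}_{N}$ uniformly. Let $\zeta_{i}:=G_{i}\one_{A_{i}}$, where the $A_{i}$ are independent events of probability $\rho^{2}$, independent of $G$. Then $\zeta$ satisfies the hypotheses of Theorem \ref{thm:subg}, and in $\ell^{q_{Y}}_{N}$ the ratio $\E\|\zeta\|/\E\|G\|$ tends to $\rho^{2/q_{Y}}$ as $N\to\infty$. So the supremum of the admissible exponents $\theta$ is exactly $2/q_{Y}$, and without finite cotype there is no gain.
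\end{remark}

\section{Extension of operators under cotype conditions}\label{sec:ext}

In this section we prove Theorem \ref{thm:main}. We use $(O_{s})$ to split a random vector into pieces to which Theorem \ref{thm:comp} applies.

\subsection{A chaining estimate}

Let $\Omega$ be a finite probability space without null points. For $h:\Omega\to\R^{N}$ put
\[
\|h\|_{G}:=\E\max_{\omega\in\Omega}|\lb G,h(\omega)\rb|,
\]
and let $\|h\|_{\mathrm{tr}}$ be the trace norm of the operator $v\mapsto\lb h,v\rb$ from $\R^{N}$ to $L^{2}(\Omega)$. Both are norms. We write $\|\cdot\|_{r}$ for the norm of $L^{r}(\Omega;\R^{N})$.

\begin{proposition}\label{prop:chain}
Let $s\in(2,\infty)$ and $\vartheta\in(2/s,1)$. Suppose that $\zeta:\Omega\to\R^{N}$ satisfies
\begin{equation}\label{eq:H}
\|Q\,\E(\zeta\mid\Pa)\|_{s}\leq k^{\frac1s}\min(k,1+\log|\Pa|)^{\frac12-\frac1s}
\end{equation}
for every $k\in\N$, every orthogonal projection $Q$ of rank at most $k$, and every partition $\Pa$ of $\Omega$. Then
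\[
\E\lb\zeta,h\rb\leq C\|h\|_{G}^{1-\vartheta}\|h\|_{\mathrm{tr}}^{\vartheta}
\]
for all $h:\Omega\to\R^{N}$, where $C=C(s,\vartheta)$.
\end{proposition}

\begin{proof}
Apply (E) to the set $h(\Omega)$, and pull the partitions back to partitions $\Pa_{k}$ of $\Omega$. Put $h_{k}:=\E(h\mid\Pa_{k})$ for $k\geq0$, and $h_{-1}:=0$. Then $|h(\omega)-h_{k}(\omega)|\leq\operatorname{diam}A_{k}(h(\omega))$ and $|h(\omega)|\leq2\|h\|_{G}$. Hence the numbers $\alpha_{k}:=2^{k/2}\|h-h_{k-1}\|_{1}$ satisfy
\[
\sum_{k\geq0}\alpha_{k}\leq C\|h\|_{G}.
\]

Let $\lambda_{1}\geq\lambda_{2}\geq\dots$ be the singular values of $v\mapsto\lb h,v\rb$. For $l\geq0$, let $Q_{l}$ be the projection in $\R^{N}$ onto the singular vectors with indices in $[2^{l},2^{l+1})$. The numbers $\beta_{l}:=2^{l/2}\|Q_{l}h\|_{2}$ are at most $2^{l}\lambda_{2^{l}}$, so
\[
\sum_{l\geq0}\beta_{l}\leq2\|h\|_{\mathrm{tr}}.
\]

With $d_{k}:=h_{k}-h_{k-1}$, we decompose
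\[
h=\sum_{l\geq0}\Big(\sum_{0\leq k<l}Q_{l}d_{k}+Q_{l}(h-h_{l-1})\Big).
\]
Since $1/s'>1-\vartheta/2$, H\"older's inequality gives $\|F\|_{s'}\leq\|F\|_{1}^{1-\vartheta}\|F\|_{2}^{\vartheta}$ for every $F$ on $\Omega$.

The function $d_{k}=\E(h-h_{k-1}\mid\Pa_{k})$ is $\Pa_{k}$-measurable. It satisfies $\|Q_{l}d_{k}\|_{1}\leq2^{-k/2}\alpha_{k}$ and $\|Q_{l}d_{k}\|_{2}\leq2^{-l/2}\beta_{l}$. So for $k<l$, \eqref{eq:H} yields
\begin{align*}
\E\lb\zeta,Q_{l}d_{k}\rb&\leq\|Q_{l}\E(\zeta\mid\Pa_{k})\|_{s}\,\|Q_{l}d_{k}\|_{s'}\\
&\leq C\,2^{\frac ls}\,2^{k(\frac12-\frac1s)}(2^{-k/2}\alpha_{k})^{1-\vartheta}(2^{-l/2}\beta_{l})^{\vartheta}\\
&=C\,2^{-(l-k)(\frac\vartheta2-\frac1s)}\alpha_{k}^{1-\vartheta}\beta_{l}^{\vartheta}.
\end{align*}
For the partition into points, \eqref{eq:H} gives $\|Q_{l}\zeta\|_{s}\leq2^{l/2}$. In the same way we obtain
\[
\E\lb\zeta,Q_{l}(h-h_{l-1})\rb\leq2^{l/2}(2^{-l/2}\alpha_{l})^{1-\vartheta}(2^{-l/2}\beta_{l})^{\vartheta}=\alpha_{l}^{1-\vartheta}\beta_{l}^{\vartheta}.
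\]
For each fixed $j=l-k\geq0$ we have $\sum_{k}\alpha_{k}^{1-\vartheta}\beta_{k+j}^{\vartheta}\leq(\sum\alpha_{k})^{1-\vartheta}(\sum\beta_{l})^{\vartheta}$. The sum over $j$ converges because $\vartheta/2>1/s$.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $2\leq q_{0}<s<\infty$, let $\zeta$ satisfy \eqref{eq:H}, and let $\|\cdot\|$ be a seminorm on $\R^{N}$ of cotype $q_{0}$ with constant $c$. Then $\E\|\zeta\|\leq C(q_{0},s,c)\,\E\|G\|$.
\end{corollary}

\begin{proof}
Choose $2/s<\vartheta<\theta<2/q_{0}$. For $k\geq0$, Proposition \ref{prop:chain} and Young's inequality give
\[
\E\lb\zeta,h\rb\leq C2^{k\vartheta}\|h\|_{G}+C2^{k(\vartheta-1)}\|h\|_{\mathrm{tr}}.
\]
By the Hahn--Banach theorem, $\zeta=\zeta_{k}'+\zeta_{k}''$, where for all $h$
\[
\E\lb\zeta_{k}',h\rb\leq C2^{k\vartheta}\|h\|_{G},\qquad\E\lb\zeta_{k}'',h\rb\leq C2^{k(\vartheta-1)}\|h\|_{\mathrm{tr}}.
\]
Given a seminorm $\sn$, let $h(\omega)$ be a norming functional for $\zeta_{k}'(\omega)$. Then $\|h\|_{G}\leq\E\,\sn(G)$, so $\gd(\zeta_{k}')\leq C2^{k\vartheta}$. Taking instead $h=\lb\zeta_{k}'',v\rb v$ with $|v|=1$ shows that $\sigma(\zeta_{k}'')\leq C2^{k(\vartheta-1)}$. In particular $\zeta_{k}'\to\zeta$ as $k\to\infty$.

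Since $\zeta_{k+1}'-\zeta_{k}'=\zeta_{k}''-\zeta_{k+1}''$, Theorem \ref{thm:comp} gives
\[
\E\|\zeta_{k+1}'-\zeta_{k}'\|\leq C\,2^{k\vartheta(1-\theta)}\,2^{k(\vartheta-1)\theta}\,\E\|G\|=C\,2^{-k(\theta-\vartheta)}\,\E\|G\|.
\]
Sum over $k$ and add the bound $\E\|\zeta_{0}'\|\leq C\,\E\|G\|$.
\end{proof}

\subsection{Sufficiency of the orthonormal condition}

\begin{theorem}\label{thm:suff}
Let $2\leq q_{0}<s\leq q<\infty$, and let $u\in\La(H,L^{q}(S))$ satisfy $(O_{s})$ with constant $K$. If $Y$ has cotype $q_{0}$ with constant $c$, then \eqref{eq:ext} holds with constant $C(q_{0},s,c)K$.
\end{theorem}

\begin{proof}
We may assume that $K=1$. Fix $(e_{i})_{i=1}^{N}$ and $(y_{i})_{i=1}^{N}$. Let $F:=(ue_{i})_{i=1}^{N}:S\to\C^{N}$, and define the seminorm $\|x\|:=\|\sum_{i}x_{i}y_{i}\|_{Y}$ on $\C^{N}=\R^{2N}$. Then $\E\|G\|=\sqrt2\,\E\|\sum_{i}\gamma_{i}y_{i}\|_{Y}$. By the observation after \eqref{eq:cells}, it suffices to show that
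\[
\Sigma:=\Big(\sum_{j=1}^{n}\|z_{j}\|^{q}\Big)^{1/q}\leq C\,\E\|G\|,\qquad z_{j}:=\int_{S}g_{j}F\,\ud\mu,
\]
for all $g_{1},\dots,g_{n}$ as in \eqref{eq:O}. We may discard the indices with $\|z_{j}\|=0$.

Give $\Omega:=\{1,\dots,n\}$ the probabilities $p_{j}:=\|z_{j}\|^{q}/\Sigma^{q}$, and set $\zeta(j):=p_{j}^{-1/q}z_{j}$. Then $\|\zeta(j)\|=\Sigma$ for all $j$. By Corollary \ref{cor:chain}, it only remains to verify \eqref{eq:H}.

Let $\Pa$ be a partition of $\Omega$. The functions
\[
g_{A}:=\sum_{j\in A}\Big(\frac{p_{j}}{\PP(A)}\Big)^{1/q'}g_{j}\qquad(A\in\Pa)
\]
are disjointly supported and lie in the unit ball of $L^{q'}(S)$. The mean of $\zeta$ over $A$ is $\PP(A)^{-1/q}\int g_{A}F\,\ud\mu$.

Let $Q$ be a real orthogonal projection of rank at most $k$. Its range lies in a complex subspace of $\C^{N}$ with an orthonormal basis $v_{1},\dots,v_{k'}$, where $k'\leq k$. The vectors $\tilde e_{a}:=\sum_{i}\overline{v_{a,i}}\,e_{i}$ are orthonormal in $H$. Using $s\leq q$, we find
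\begin{align*}
\|Q\,\E(\zeta\mid\Pa)\|_{s}&\leq\Big(\sum_{A\in\Pa}\Big|Q\int g_{A}F\,\ud\mu\Big|^{q}\Big)^{1/q}\\
&\leq\Big(\sum_{A\in\Pa}\Big(\sum_{a=1}^{k'}\Big|\int g_{A}\,u\tilde e_{a}\,\ud\mu\Big|^{2}\Big)^{q/2}\Big)^{1/q}.
\end{align*}
Now \eqref{eq:H} follows from $(O_{s})$ and Lemma \ref{lem:O}.
\end{proof}

\subsection{Necessity of the orthonormal condition}

Let $s\in(2,\infty)$, and let $Y=[Y_{0},Y_{1}]_{2/s}$ with $Y_{1}$ a Hilbert space. The map $f\mapsto(\E\,\eps_{i}f)_{i=1}^{n}$ on the discrete cube is a contraction $L^{2}(Y_{0})\to\ell^{\infty}_{n}(Y_{0})$ and $L^{2}(Y_{1})\to\ell^{2}_{n}(Y_{1})$. By interpolation and the Kahane--Khintchine inequality, $Y$ has cotype $s$.

\begin{theorem}\label{thm:nec}
Let $q\in[2,\infty)$, $s\in(2,\infty)$ and $u\in\La(H,L^{q}(S))$. If $u$ has a $Y$-valued extension for every $Y=[Y_{0},Y_{1}]_{2/s}$ with $Y_{1}$ a Hilbert space, then $u$ satisfies $(O_{s})$.
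\end{theorem}

\begin{proof}
The class of spaces in the statement is closed under countable $\ell^{2}$-sums. So \eqref{eq:ext} holds with a single constant for the whole class.

Fix $(e_{i})_{i=1}^{N}$ and $(g_{j})_{j=1}^{n}$ as in \eqref{eq:O}. Let $z_{j}:=(\int g_{j}\,ue_{i}\,\ud\mu)_{i=1}^{N}\in\C^{N}$, and choose unit vectors $t_{j}$ with $\lb z_{j},t_{j}\rb=|z_{j}|$. Let $Y_{1}$ be $\C^{N}$ with the Euclidean norm, and let $Y_{0}$ be $\C^{N}$ with the norm
\[
\|x\|_{0}:=\max\Big(N^{-1/2}|x|,\ \max_{j}|\lb x,t_{j}\rb|\Big).
\]
Put $Y:=[Y_{0},Y_{1}]_{2/s}$. Each functional $\lb\cdot,t_{j}\rb$ has norm at most $1$ on $Y_{0}$ and on $Y_{1}$, hence on $Y$. Thus $\|z_{j}\|_{Y}\geq|z_{j}|$.

On the other hand, $\|x\|_{Y}\leq\|x\|_{0}^{1-2/s}|x|^{2/s}$. The vector $\gamma:=(\gamma_{i})_{i=1}^{N}$ satisfies $\E\|\gamma\|_{0}^{2}\leq C(1+\log n)$ and $\E|\gamma|^{2}=N$. Apply \eqref{eq:cells} and \eqref{eq:ext}, with $(y_{i})$ the unit vector basis, and then H\"older's inequality. This gives
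\[
\Big(\sum_{j}|z_{j}|^{q}\Big)^{1/q}\leq C\big(\E\|\gamma\|_{Y}^{2}\big)^{1/2}\leq CN^{\frac1s}(1+\log n)^{\frac12-\frac1s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces in (2) have cotype $2/\theta<\kappa$, so (1) implies (2). By Theorem \ref{thm:nec} and Lemma \ref{lem:O}, (2) implies (3). Finally, (3) implies (1) by Theorem \ref{thm:suff}, applied with any $s\in(q_{0},\kappa)$.
\end{proof}

\section{Fourier multipliers under type and cotype conditions}\label{sec:mult}

\subsection{The multiplier theorem}

For a weight $w$, the map $k\mapsto\F^{-1}(wk)$ is continuous from $\gamma(\Rd;Y)$ to the $Y$-valued tempered distributions, since $w\varphi\in L^{2}(\Rd)$ for every Schwartz function $\varphi$. Hence $T_{w}:L^{2}(\Rd)\to L^{q}(\Rd)$ has a $Y$-valued extension if and only if
\begin{equation}\label{eq:weighted}
\|\F^{-1}(wk)\|_{L^{q}(\Rd;Y)}\leq C\|k\|_{\gamma}
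\end{equation}
for all $k\in\gamma(\Rd;Y)$. It suffices to check this on a dense subspace.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
(1) By Lemma \ref{lem:O} we may assume that $s_{1}\leq p'$ and $s_{2}\leq q$. Theorem \ref{thm:suff} then gives \eqref{eq:weighted} for the triple $(w_{2},q,Y)$. Since $X^{*}$ has cotype $p_{0}'$, it also gives \eqref{eq:weighted} for $(w_{1},p',X^{*})$.

Let $f\in\mathcal{S}(\Rd)\otimes X$. For $k^{*}\in L^{2}(\Rd)\otimes X^{*}$ we have
\[
\Big|\int\lb w_{1}\widehat{f},k^{*}\rb\Big|=\Big|\int\lb f(t),\F^{-1}(w_{1}k^{*})(-t)\rb\,\ud t\Big|\leq C\|f\|_{L^{p}(\Rd;X)}\|k^{*}\|_{\gamma}.
\]
By (A), $\|w_{1}\widehat{f}\|_{\gamma}\leq C\|f\|_{L^{p}(\Rd;X)}$. By (B) and \eqref{eq:weighted},
\[
\|T_{w_{1}w_{2}m}f\|_{L^{q}(\Rd;Y)}\leq C\|mw_{1}\widehat{f}\|_{\gamma}\leq C\gamma(m)\|f\|_{L^{p}(\Rd;X)}.
\]
Such $f$ are dense in $L^{p}(\Rd;X)$. If $p=p_{0}=2$ or $q=q_{0}=2$, use (C) for the corresponding step.

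(2) The ``only if'' part is contained in (1). Conversely, assume the multiplier estimate. Taking $X=Y=\C$ and $m=1$ shows that $T_{w}:L^{2}(\Rd)\to L^{q}(\Rd)$ is bounded. Let $Y$ have cotype $s\in(2,\kappa)$. By Theorem \ref{thm:nec} and Lemma \ref{lem:O}, it suffices to prove \eqref{eq:weighted} for $Y$. By density we may take $k=\sum_{a=1}^{n}\one_{Q_{a}}y_{a}$, where the $Q_{a}$ are disjoint translates of a cube $Q$.

Define $R:\ell^{\infty}_{n}\to L^{2}(\Omega;Y)$ by $Rb:=\sum_{a}\gamma_{a}b_{a}y_{a}$, where $\Omega$ carries the Gaussian sequence. The contraction principle gives $\|R\|=|Q|^{-1/2}\|k\|_{\gamma}$. Fix $r\in(s,\infty)$. Since $L^{2}(\Omega;Y)$ has cotype $s$, (D) provides a probability vector $\pi$ such that
\[
\|Rb\|\leq C\|R\|\,\|b\|_{E},\qquad E:=\ell^{r}_{n}(\pi).
\]
We may assume that all $\pi_{a}>0$. Then $E$ is isometric to a $1$-complemented subspace of $\ell^{r}$, which has type $2$. So the multiplier estimate holds for $X=E$, with a constant independent of $n$ and $\pi$.

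Define $m(\xi)x:=x_{a}y_{a}$ for $\xi\in Q_{a}$ and $x\in E$, and $m(\xi):=0$ for all other $\xi$. For finitely many $\xi_{i}\in\Rd$ and $x^{(i)}\in E$, the sum $\sum_{i}\gamma_{i}m(\xi_{i})x^{(i)}$ is distributed as $Rb$, where
\[
b_{a}:=\Big(\sum_{i:\,\xi_{i}\in Q_{a}}|x^{(i)}_{a}|^{2}\Big)^{1/2}.
\]
By the Kahane--Khintchine inequalities,
\[
\|b\|_{E}\leq\Big\|\Big(\sum_{i}|x^{(i)}|^{2}\Big)^{1/2}\Big\|_{E}\leq C\Big(\E\Big\|\sum_{i}\gamma_{i}x^{(i)}\Big\|_{E}^{2}\Big)^{1/2}.
\]
Hence $\gamma(m)\leq C\|R\|$.

Finally, define $f:\Rd\to E$ by $\widehat{f}:=(\one_{Q_{a}})_{a=1}^{n}$. All coordinates of $f(t)$ have modulus $|\F^{-1}\one_{Q}(t)|$, so $\|f\|_{L^{2}(\Rd;E)}=|Q|^{1/2}$. Since $m\widehat{f}=k$, we obtain
\[
\|\F^{-1}(wk)\|_{L^{q}(\Rd;Y)}=\|T_{wm}f\|_{L^{q}(\Rd;Y)}\leq C\|R\|\,|Q|^{1/2}=C\|k\|_{\gamma}.\qedhere
\]
\end{proof}

\begin{remark}
The restriction $\kappa\leq q$ costs nothing here. Testing \eqref{eq:O} with $N=n$ distant translates of fixed compactly supported functions shows that $\Or^{q}_{s}$ contains only the zero weight if $s>q$.

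For $q>2$, Lieb's inequality \cite{Lieb} gives \eqref{eq:classical} with $s=q$ for $w(\xi)=|\xi|^{-d(\frac12-\frac1q)}$. With these weights, Theorem \ref{thm:mult}(1) becomes \cite[Theorem 1.1]{RV1}.
\end{remark}

\subsection{Applications}

For functions with bounded Fourier support, $(O_{s})$ implies the classical inequality \eqref{eq:classical} on large cubes, up to a logarithm. In this setting the critical cotype can therefore be read off from known orthonormal inequalities and their counterexamples.

\begin{proposition}\label{prop:local}
Let $u\in\La(H,L^{q}(\Rd))$ satisfy $(O_{s})$, and suppose that all functions in the range of $u$ have Fourier support in a fixed bounded set. Then, for all $R\geq2$ and all orthonormal $e_{1},\dots,e_{N}\in H$,
\[
\Big\|\Big(\sum_{i=1}^{N}|ue_{i}|^{2}\Big)^{1/2}\Big\|_{L^{q}([-R,R]^{d})}\leq CN^{\frac1s}(\log R)^{\frac12-\frac1s}.
\]
\end{proposition}

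\begin{proof}
By Bernstein's inequality, $|\nabla ue(t)|\leq C\|e\|_{H}$ for all $e\in H$ and $t\in\Rd$. By Bessel's inequality, $F:=(ue_{i})_{i=1}^{N}$ is then Lipschitz, with a constant independent of $N$. Divide $[-R,R]^{d}$ into $n\leq CR^{d(d+1)}$ cubes of side at most $R^{-d}$. Replacing $F$ by its mean on each cube changes its $L^{q}$-norm by at most $C$. The norm of the averaged function is the left-hand side of \eqref{eq:O}, with $g_{j}$ the normalized indicators of the cubes.
\end{proof}

\begin{corollary}\label{cor:strichartz}
Let $d\in\N$, $q:=\frac{2(d+2)}{d}$ and $\kappa:=\frac{2(d+2)}{d+1}$.
\begin{enumerate}[$(1)$]
\item If $Y$ has cotype $q_{0}<\kappa$, then
\[
\|e^{it\Delta}f\|_{L^{q}(\R^{1+d};Y)}\leq C\|f\|_{\gamma(\Rd;Y)}\qquad(f\in L^{2}(\Rd)\otimes Y).
\]
For every $q_{0}\in(\kappa,\infty)$ this fails for some Banach space $Y$ of cotype $q_{0}$.
\item Let $X$ have type $p_{0}>\kappa'$, let $Y$ have cotype $q_{0}<\kappa$, and let $a\in L^{1}(\R)$. If $m:\R^{1+d}\to\La(X,Y)$ is $X$-strongly measurable and $\gamma(m)<\infty$, then
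\[
(\tau,\xi)\mapsto a(\tau+2\pi|\xi|^{2})\,m(\tau,\xi)
\]
is a Fourier multiplier from $L^{q'}(\R^{1+d};X)$ to $L^{q}(\R^{1+d};Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $uf(t,x):=e^{it\Delta}f(x)$. Frank, Lewin, Lieb and Seiringer \cite{FLLS} proved that
\begin{equation}\label{eq:FLLS}
\Big\|\sum_{i}\lambda_{i}|ue_{i}|^{2}\Big\|_{L^{q/2}(\R^{1+d})}\leq C\|\lambda\|_{\ell^{\kappa/2}}
\end{equation}
for orthonormal $(e_{i})$ in $L^{2}(\Rd)$. This gives \eqref{eq:classical} with $s=\kappa$, so Theorem \ref{thm:suff} applies.

Conversely, suppose that the estimate holds for all $Y$ of cotype $q_{0}>2$. By Theorem \ref{thm:nec}, $u$ satisfies $(O_{q_{0}})$. Restrict $u$ to functions with Fourier support in $[0,1]^{d}$. For a large integer $R$, divide this cube into $N=R^{d}$ cubes $Q_{i}$ of side $1/R$, and let $\widehat{e_{i}}:=R^{d/2}\one_{Q_{i}}$. Then $|ue_{i}(t,x)|\geq\frac12R^{-d/2}$ for $|t|,|x|\leq c_{d}R$, where $c_{d}>0$ is small. Proposition \ref{prop:local} yields $R^{(d+1)/q}\leq CR^{d/q_{0}}\log R$. Letting $R\to\infty$ gives $q_{0}\leq qd/(d+1)=\kappa$.

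(2) Let $w(\tau,\xi):=|a(\tau+2\pi|\xi|^{2})|^{1/2}$. By the duality principle \cite[Lemma 3]{FS}, inequality \eqref{eq:FLLS} is equivalent to the Schatten class estimate
\[
\|Wuu^{*}\overline{W}\|_{\mathfrak{S}^{d+2}}\leq C\|W\|_{L^{d+2}(\R^{1+d})}^{2}
\]
for multiplication operators $W$. With $M_{b}$ denoting multiplication by $e^{2\pi ibt}$, we have
\[
T_{w}T_{w}^{*}=\int_{\R}|a(b)|\,M_{b}\,uu^{*}M_{b}^{*}\,\ud b.
\]
So $T_{w}$ is bounded from $L^{2}$ to $L^{q}$, and by the triangle inequality it satisfies the same Schatten class estimate. By the duality principle again, $T_{w}$ satisfies \eqref{eq:FLLS}, and hence $w\in\Or^{q}_{\kappa}$. Now apply Theorem \ref{thm:mult}(1) with $p=q'$ and $w_{1}=w_{2}=w$, absorbing the phase of $a$ into $m$.
\end{proof}

\end{document}
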